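# Exact spin susceptibility and magnetic short-range order in the striped Hubbard model at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uniform static spin susceptibility $\chi$ of the doped square-lattice Hubbard model is obtained exactly for $U/t\to\infty$ when the holes are pinned to every $p$-th row by a potential that may be an arbitrarily small fraction of $U$. The solution holds at all hole dopings $0<\delta<1/p$ and at all temperatures and fields on the scale $J=4t^2/U$, including $T=0$. It respects spin-rotation invariance and contains short-range order (SRO) of every range. We prove that hole motion removes the antiferromagnetic SRO across the doped rows completely, so that the free energy reduces to a minimum over two vectors. For $p=2$ the zero-temperature susceptibility follows in closed form and is of order $1/J$ as $\delta\to0$. For $p=4$ the maximum of the low-temperature susceptibility on $0\le\delta\le1/4$ is proved to lie between 20% and 25% doping.

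**PACS number(s):** *71.10.Fd, 75.10.Jm, 75.40.Cx*

The normal-state spin susceptibility of $\mathrm{La_{2-\delta}Sr_\delta CuO_4}$ grows with hole doping and peaks near $\delta=0.25$, while the temperature of its maximum falls [1,2]. Both trends are usually attributed to the loss of antiferromagnetic SRO. In the La-based cuprates the holes also tend to collect on stripes, about four lattice spacings apart near $\delta=1/8$ [3].

Trapper, Ihle and Fehske [4] obtained such a peak in the Hubbard model from a slave-boson saddle point with nearest-neighbour Ising SRO. Their $\chi$ is far too small at low doping, and they proposed a spin-rotation-invariant theory and longer-ranged SRO as the next steps. The susceptibility has also been studied by quantum Monte Carlo [5], cluster dynamical mean-field theory [6], an SU(2) gauge theory [7] and the two-particle self-consistent method [8]. These calculations are either approximate or restricted in size and temperature. Recent rigorous work on the strong-coupling magnetism [9,10] concerns half filling. The Hubbard model with a stripe potential has been simulated [11], and stripe arrays have been treated in the random-phase approximation (RPA) [12]. We know of no exact calculation of $\chi$ for a two-dimensional Hubbard model at finite doping and $T\lesssim J$.

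In this paper we give such a calculation for the model of Ref. [11]. It relies on the stripe potential and on the limit $U/t\to\infty$, so it does not settle the homogeneous model at $U=8t$ considered in Ref. [4]. We use the spin–charge factorization of the large-$U$ chain and its effective exchange [13]. That moving holes blur staggered correlations is also known [14,15]. The new step is a proof that this blurring makes the interchain mean-field approximation [16] exact, although the exchange across a stripe is as strong as that within the undoped regions.

On the square lattice with sites $i=(x,y)$ we consider

$$
H=-t\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})+U\sum_i n_{i\uparrow}n_{i\downarrow}+V\sum_{i:\,y\in p\mathbb Z}n_i-h\sum_iS_i^z , \tag{1}
$$

with $p\ge2$, $V=vU$ and $0<v<1$. The rows $y\in p\mathbb Z$ are the stripes, and the rows between two stripes form a ladder with $p-1$ legs. We put

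$$
n=1-p\delta,\qquad \gamma=1-\frac{\sin2\pi n}{2\pi n},\qquad J_n=Jn\gamma,\qquad J_\perp=\kappa J=\frac{J}{1-v^2}. \tag{2}
$$

The thermodynamic limit is taken first. Then $U/t\to\infty$ at fixed $v$, $\delta$, $T/J$ and $h/J$. For $0<n<1$ we shall prove that the free energy per site obeys

$$
pf=Vn-\frac{2t}{\pi}\sin\pi n-\frac{J_\perp n}{2}-\frac{2t^2}{V}(1-n)+F+o(J), \tag{3}
$$

$$
F=\min_{|\mathbf m|,|\mathbf m'|\le n/2}\Big\{\tfrac12\big[\varphi(\mathbf m)+\varphi(\mathbf m')\big]-\tfrac h2(m^z+m'^z)+\psi(h;\mathbf m,\mathbf m')\Big\}. \tag{4}
$$

Both functions in (4) refer to undoped one-dimensional magnets. Let $f_1(J',\mathbf b)$ be the free energy per spin of the chain $J'\sum_k(\mathbf s_k\cdot\mathbf s_{k+1}-\frac14)-\mathbf b\cdot\sum_k\mathbf s_k$. Then

$$
\varphi(\mathbf m)=\sup_{\mathbf b}\,\big[\,nf_1(J_n,\mathbf b)+\mathbf b\cdot\mathbf m\,\big]. \tag{5}
$$

The function $\psi$ is the free energy per unit length of the Heisenberg ladder with bonds $J(\mathbf S_i\cdot\mathbf S_j-\frac14)$, the field $h$, and the additional term $J_\perp\sum_x(\mathbf m\cdot\mathbf S_{x,1}+\mathbf m'\cdot\mathbf S_{x,p-1})$.

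The derivation uses the Gibbs variational principle: $f$ is the minimum of energy minus $T$ times entropy over periodic states of the given density. The entropy density is affine, subadditive and upper semicontinuous [17]. Below, extensive quantities are counted per unit cell of $p$ sites, and constants $C$ may depend on $p$ and $v$.

We first eliminate the high-energy states. Up to the constant $Vn$, the local terms proportional to $U$ and $V$ form an operator $H_0\ge0$. It assigns the energy $V$ to an empty ladder site, $U-V$ to a doubly occupied ladder site, and $U$ to a doubly occupied stripe site. We call these three configurations defects. Each costs at least $\Delta=U\min(v,1-v)$, and all other configurations cost nothing.

Split the hopping as $\mathcal T=\sum_E\mathcal T_E$ with $[H_0,\mathcal T_E]=E\mathcal T_E$, and put $G=\sum_{E\ne0}\mathcal T_E/E$, as in the usual $t/U$ expansion [18]. This generator commutes with the total spin and particle number. Taylor's formula gives

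$$
e^{G}(H_0+\mathcal T)e^{-G}=H_0+\mathcal T_0+W+R,\qquad W=\tfrac12[G,\mathcal T+\mathcal T_0]. \tag{6}
$$

The remainder is bounded in norm by double commutators of $G$ with hopping terms, that is, by $Ct^3/U^2$ per cell. It therefore changes $f$ by $o(J)$ and will be dropped. The operator $W/J$ has finite range and does not depend on $U/t$.

On an interval $I$ of a stripe, a configuration without defects is specified by the occupied sites and the ordered sequence of spins. This embeds the Hilbert space in $\mathcal F_I\otimes\mathcal K_I$. Here $\mathcal F_I$ is the Fock space of spinless fermions $a_x$, and $\mathcal K_I=\bigoplus_N(\mathbb C^2)^{\otimes N}$ carries the spins $\mathbf s_1,\dots,\mathbf s_N$. Write $\nu_x=a_x^\dagger a_x$, and let $N_x$ count the electrons of $I$ to the left of $x$. Then $\mathbf S_x=\nu_x\mathbf s_{N_x+1}$, and $\mathcal T_0$ acts as $-t\sum_x(a^\dagger_{x+1}a_x+{\rm h.c.})$. Its ground state at filling $n$ is the Fermi sea $\omega_n$, which fills $|k|<\pi n$ and has energy $e_0=-(2t/\pi)\sin\pi n$.

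In states without defects, $W$ has the same expectation value as $W_{\rm eff}=-\sum_{E>0}\mathcal T_{-E}\mathcal T_E/E$. With $\Pi_{ij}=\frac14n_in_j-\mathbf S_i\cdot\mathbf S_j$ and $\pi_k=\frac14-\mathbf s_k\cdot\mathbf s_{k+1}$ one finds

$$
W_{\rm eff}=-J\sum_{\rm ladder}\Pi_{ij}-J_\perp\!\!\sum_{\rm stripe-ladder}\!\!\Pi_{ij}-\frac{2t^2}{V}\sum_{\rm stripe}(1-\nu_x)-J\sum_{\rm stripe}A_x\,\pi_{N_x+1}+W_{\rm tr}, \tag{7}
$$

$$
A_x=\nu_x\nu_{x+1}-\tfrac12\big(a^\dagger_{x+2}\nu_{x+1}a_x+{\rm h.c.}\big). \tag{8}
$$

The first and fourth terms come from intermediate states of energy $U$. The second comes from those of energy $U\pm V$, since $2t^2/(U+V)+2t^2/(U-V)=J_\perp$. The third comes from a ladder electron visiting an empty stripe site. The term $W_{\rm tr}$ occurs only for $p=2$, where it transfers an electron between neighbouring stripes with an amplitude of order $J$. By Wick's theorem,

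$$
J\,\omega_n(A_x)=J\Big(n^2-n\,\frac{\sin2\pi n}{2\pi}\Big)=nJ_n . \tag{9}
$$

The upper bound in (3) follows from a product state. Let $\mathbf m,\mathbf m'$ minimize (4), and assign them alternately to the stripes. On each stripe take the Fermi sea, multiplied by a translation-invariant spin-chain state with $n\langle\mathbf s\rangle=\mathbf m$ (or $\mathbf m'$) that realizes $\varphi$. On each ladder take a translation-invariant equilibrium state for $\psi$, or its mirror image. All spin expectation values on a stripe are independent of the label $k$, so (9) gives the exchange constant $J_n$. The stripe–ladder exchange factorizes, and $\langle W_{\rm tr}\rangle=0$. The free energy of this state is the right-hand side of (3).

For the lower bound, let $\omega^U$ be a periodic equilibrium state of the transformed Hamiltonian and let $d$ be its density of defects. We claim that

$$
\omega^U(H_0+\mathcal T_0)\ge e_0+(\Delta-Ct)\,d . \tag{10}
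$$

Indeed, the terms of $\mathcal T_0$ that move a defect are bounded by $Ct$ times the number of defects. The other terms describe free spinless fermions on stripes that are cut at the doubly occupied sites. At the chemical potential $-2t\cos\pi n$, each cut changes their ground-state energy by at most $Ct$. Finally, the density of these fermions differs from $n$ by at most $Cd$. This proves (10).

By the upper bound, the left-hand side of (10) is at most $e_0+O(J)$. Hence every limit point $\omega$ of the states $\omega^U$ is free of defects and has the minimal kinetic energy. Its spinless momentum distribution lies between 0 and 1, has mean $n$ and gives the energy $e_0$. It must therefore be the indicator of $|k|<\pi n$, so the charge state of every stripe is $\omega_n$. By (10) and the semicontinuity of the entropy, it remains to bound the expectation of $W_{\rm eff}-h\sum S^z$, minus $T$ times the entropy, in such a state.

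The central step is the following decoupling property. Let $\omega$ be any state without defects whose charge state on a given stripe is $\omega_n$, with $0<n<1$. Let $A$ be a fixed operator built from finitely many $a_x,a_x^\dagger$ with $x\ge0$. Let $B_k$, $k\in\mathbb Z$, be operators of norm at most 1 acting on $\mathcal K_I$ and on sites outside $I$. Write $B(N_0)=\sum_k\mathbb 1[N_0=k]\,B_k$. Then, as both ends of $I$ recede from the origin,

$$
\omega\big(A\,B(N_0+1)\big)-\omega\big(A\,B(N_0)\big)\to0, \tag{11}
$$

$$
\omega\big(A\,B(N_0)\big)-\omega_n(A)\,\omega\big(B(N_0)\big)\to0, \tag{12}
$$

uniformly in the choice of the $B_k$. No factorization of $\omega$ is assumed.

To prove (11) we use pairs of modes that straddle the origin, as in the Schmidt decomposition of a Fermi sea [19]. Let $P$ be the one-particle projector on $|k|<\pi n$, and let $\Lambda$ project on $x<0$. The spectrum of a self-adjoint Toeplitz operator is the interval between the essential infimum and supremum of its symbol [20]. Thus $\Lambda P\Lambda$ has spectrum $[0,1]$. There are consequently unit vectors $\ell$ on $x<0$, tending weakly to zero, with $\|\Lambda P\ell-\ell/2\|\to0$.

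Put $r=2(1-\Lambda)P\ell$. Since $\|P\ell\|^2\to\frac12$, we have $\|r\|\to1$ and

$$
u^+=\frac{\ell+r}{\sqrt2}=\sqrt2\,P\ell+o(1),\qquad u^-=\frac{\ell-r}{\sqrt2}=\sqrt2\,(1-P)\ell+o(1). \tag{13}
$$

So $u^+$ is almost surely filled and $u^-$ almost surely empty. Because these vectors tend weakly to zero, we can truncate and normalize them to obtain $M$ pairs $(\ell_j,r_j)$ whose supports are finite, mutually disjoint and disjoint from that of $A$. For any $M$ and $\eta>0$ this can be done so that the projector

$$
Q=\prod_{j=1}^M\nu(u_j^+)\,[1-\nu(u_j^-)]
$$

has $\omega(Q)\ge1-\eta$. Here $\nu(u)$ is the occupation of the mode $u$. Replacing any operator $X$ by $QXQ$ changes its expectation by at most $2\sqrt\eta\,\|X\|$.

On the range of $Q$, each pair holds one particle in the pure state $(\ell_j+r_j)/\sqrt2$. Write $N_0=\sum_j\nu(\ell_j)+N'$. The operators $N'$, $A$ and $B_k$ commute with $Q$, and therefore

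$$
QA\,B(N_0+s)\,Q=\sum_{b=0}^Mw_b\,QA\,B(N'+b+s),\qquad w_b=2^{-M}\binom Mb . \tag{14}
$$

The cases $s=0$ and $s=1$ differ in norm by at most $\|A\|\sum_b|w_b-w_{b-1}|\le2\|A\|/\sqrt M$. Taking $M$ large and $\eta$ small proves (11).

To prove (12), consider the modes $P\delta_x$ and $(1-P)\delta_x$ with $x$ in the support of $A$. The projector $Q'$ that fills the span of the former and empties the span of the latter satisfies $\omega_n(Q')=1$ and $Q'AQ'=\omega_n(A)Q'$. After truncating these modes, $Q'$ is supported on a finite interval of some length $\rho$ containing the origin and the support of $A$, and both relations hold up to $\eta$.

By (11) we may replace $B_k$ with the average $\bar B_k=L^{-1}\sum_{j=0}^{L-1}B_{k+j}$, for any fixed $L$. This average obeys $\|\bar B_{k+1}-\bar B_k\|\le2/L$. With an error $2\rho/L$ we may then replace $N_0$ by the number $N''$ of electrons to the left of the support of $Q'$. Since $\bar B(N'')$ commutes with $Q'$ and $A$, inserting $Q'$ on both sides replaces $A$ by $\omega_n(A)$, up to $O(\sqrt\eta)$. Choosing first $\eta$, then $L$ and finally $I$ proves (12).

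We draw three consequences. First, let $O$ be a local spin operator outside the stripe, and take $B_k=s^\alpha_{k+1}O$. Then

$$
S_0^\alpha O=\nu_0B(N_0),\qquad S_1^\alpha O=\nu_1(1-\nu_0)B(N_0)+\nu_1\nu_0B(N_0+1).
$$

By (11) and (12), both expectation values equal $n\,\omega(B(N_0))+o(1)$. Neither depends on $I$, so they coincide. The origin was arbitrary, and hence

$$
\omega(S_x^\alpha O)\quad\text{is independent of the position }x\text{ on the stripe.} \tag{15}
$$

No antiferromagnetic SRO survives between a doped row and its neighbours.

Second, $c_{x\sigma}$ equals $a_x$ times an operator that removes the spin with label $N_x+1$. The fermionic sign from operators outside $I$ is a function of the particle number in $I$ and can be included in $B_k$. Since $\omega_n(a_x)=0$, Eq. (12) gives $\omega(W_{\rm tr})=0$.

Third, take $B_k=\pi_{k+1}$ and apply (12) to both $A_x$ and $\nu_x$. Together with (9), this gives

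$$
-J\sum_{x\in I}\omega(A_x\pi_{N_x+1})=-J_n\,\omega\Big(\sum_k\pi_k\Big)+o(|I|). \tag{16}
$$

The entropy of $I$ is at most the sum of the entropies of its marginals on $\mathcal F_I$ and $\mathcal K_I$. The first is $o(|I|)$, because the Fermi sea has zero entropy density. In the second, the distribution of $N$ contributes at most $\ln(|I|+1)$. Apply the Gibbs inequality to the Heisenberg chain of $N$ spins in an arbitrary field $\mathbf b$. For a translation-invariant stripe with $\omega(\mathbf S_x)=\mathbf m$, the exchange energy minus $T$ times the entropy is then at least $nf_1(J_n,\mathbf b)+\mathbf b\cdot\mathbf m$ per unit length. By (5), it is at least $\varphi(\mathbf m)$.

We can now complete the lower bound. Drop $W_{\rm tr}$ and the constant terms displayed in (3). By subadditivity of the entropy, what remains is bounded below by a functional of the rows $y=0,\dots,p$ alone. It consists of the free energy of the ladder marginal, half that of each adjoining stripe, and the two couplings $J_\perp\omega(\mathbf S_{0,0}\cdot\mathbf S_{0,1})$ and $J_\perp\omega(\mathbf S_{0,p}\cdot\mathbf S_{0,p-1})$.

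This functional is affine and lower semicontinuous. We minimize it over the defect-free states of these rows that are invariant along $x$ and have the charge state $\omega_n$ on both stripes. These states form a closed face of the invariant states, because $\omega_n$ is the unique minimizer of the kinetic energy at the chemical potential $-2t\cos\pi n$. The minimum is therefore attained at an ergodic state. For such a state, (15) yields

$$
\omega(\mathbf S_{0,0}\cdot\mathbf S_{0,1})=\lim_{L\to\infty}\frac1L\sum_{x=1}^L\omega(\mathbf S_{x,0}\cdot\mathbf S_{0,1})=\mathbf m\cdot\omega(\mathbf S_{0,1}), \tag{17}
$$

and likewise for the other stripe with its magnetization $\mathbf m'$. The ladder and the two couplings together contribute at least $\psi(h;\mathbf m,\mathbf m')$. The stripes contribute at least the other terms of (4). This proves (3).

At the endpoints the stripes are full or empty, and (6) and (10) suffice. For $\delta=0$ one obtains the square-lattice Heisenberg model, with $J_\perp$ on the bonds adjoining the stripes. For $\delta=1/p$ one obtains decoupled ladders.

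Since $f$ is concave in $h$, the magnetization per site converges to $-p^{-1}\partial F/\partial h$ wherever this derivative exists. The uniform static spin susceptibility of the strong-coupling limit is

$$
\chi(T,\delta)=\limsup_{h\to0}\frac{2\,[F(0)-F(h)]}{p\,h^2}. \tag{18}
$$

To locate the global minimum in (4) we use Gaussian domination [21]. In a Heisenberg ladder with antiferromagnetic leg exchange $J'$, fields $\mathbf b_j$ that are constant along leg $j$ lower the free energy per unit length by at most $\sum_j|\mathbf b_j|^2/8J'$. To see this, write each leg bond as $\frac{J'}2(\mathbf S_i+\mathbf S_{i'}-\mathbf g)^2-|\mathbf b_j|^2/8J'$, up to a field-independent constant, with $\mathbf g=\mathbf b_j/2J'$. By reflection positivity the partition function of the squares is largest when all $\mathbf g$ vanish. The argument of Ref. [21] covers the three components at once if the reflection is combined with time reversal. With $\psi_0=\psi(0;0,0)$ it follows that

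$$
\varphi(\mathbf m)\ge\varphi(0)+2J\gamma|\mathbf m|^2, \tag{19}
$$

$$
\psi\ge\psi_0-\frac{|h\hat z-J_\perp\mathbf m|^2+|h\hat z-J_\perp\mathbf m'|^2+(p-3)h^2}{8J}\qquad(p\ge3). \tag{20}
$$

For $p=2$ the numerator in (20) is $|h\hat z-J_\perp(\mathbf m+\mathbf m')|^2$. Thus the system is in the paraphase, with $\mathbf m=\mathbf m'=0$ at $h=0$, whenever $\gamma>\kappa^2/8$ for $p\ge3$, or $\gamma>\kappa^2/4$ for $p=2$. In this range the minimizer is $O(h)$.

At $T>0$ the chain and ladder free energies are analytic in the fields [22], so (4) may be expanded to second order. The quadratic form in $\mathbf m,\mathbf m'$ is positive definite by (19) and (20), and it is symmetric under their exchange. Its minimum therefore has $\mathbf m=\mathbf m'=m\hat z$, where the expression in braces changes by

$$
\frac{m^2}{2\chi_s}-hm-\frac12\chi_Lh^2+J_\perp\chi_ehm-\frac12J_\perp^2\chi_{ee}m^2 .
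$$

Here $\chi_s=n\chi_1(T,J_n)$, with $\chi_1(T,J')$ the susceptibility per spin of the Heisenberg chain. The quantity $\chi_L$ is the susceptibility of the ladder per unit length. The quantities $\chi_e$ and $\chi_{ee}$ are the responses of $S^z_{x,1}+S^z_{x,p-1}$ to a uniform field and to a field coupled to this sum, respectively. Minimizing over $m$ gives

$$
p\,\chi=\chi_L+\frac{\chi_s\,(1-J_\perp\chi_e)^2}{1-J_\perp^2\chi_{ee}\,\chi_s}. \tag{21}
$$

The susceptibility has a doping-independent local-moment part and a screened stripe part, much like the two-component form used to analyse the data in Ref. [2]. All the doping dependence enters through $\chi_s$. It is maximal at $T\simeq0.64J_n$ [23], and this temperature falls monotonically with doping because $dJ_n/dn=J(1-\cos2\pi n)\ge0$.

For $p=2$ we have $\chi_L=\chi_e/2=\chi_{ee}/4=\chi_1(T,J)$, so (21) contains only Bethe-ansatz quantities. The expansion then holds at $T=0$ as well, where $\chi_1=1/\pi^2J'$ [24]. We obtain

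$$
\chi(0,\delta)=\frac1{2J}\left[\frac1{\pi^2}+\frac{(1-2\kappa/\pi^2)^2}{\pi^2\gamma-4\kappa^2/\pi^2}\right],\qquad\gamma>\frac{\kappa^2}4 . \tag{22}
$$

For small $v$ this covers $0<\delta<0.39$. As $v\to0$ and $\delta\to0^+$ it tends to $1/[(\pi^2+2)J]=0.084/J$, which has the order of magnitude missing in the Ising-type theory [4]. It exceeds the transverse susceptibility $0.066/J$ of the undoped square lattice, known from Monte Carlo data [25]. The jump at $\delta=0$ reflects the loss of SRO expressed by (15). With further doping $\chi$ passes through a shallow minimum, inherited from the chain, and then rises to $0.15/J$ at $\delta=3/8$.

We now locate the maximum for the period $p=4$. Take $v\le1/4$, so that $1\le\kappa\le16/15$ and $\kappa^2<1.138$. Inserting (19) and (20) into (4) and minimizing gives, at every temperature,

$$
4J\chi\le\frac34+\frac{(2-\kappa)^2}{2(8\gamma-\kappa^2)}\qquad(8\gamma>\kappa^2). \tag{23}
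$$

For $0<\delta\le0.20$ we have $n\ge0.2$ and hence $\gamma\ge0.243$, so that $J\chi<0.35$. At $\delta=0$ and $\delta=1/4$, Gaussian domination along the rows gives $J\chi\le1/4$ and $J\chi\le3/16$, respectively.

Next take $n=7T/J$ and let $T/J\to0$. Then $J_n/T=7\gamma\to0$, and the stripe spins become free. For any $\eta>0$ and sufficiently small $T/J$,

$$
f_1(J_n,0)-f_1(J_n,\mathbf b)\le(1+\eta)\frac{|\mathbf b|^2}{8T}\quad\text{for all }\mathbf b . \tag{24}
$$

For $|\mathbf b|\le T$ this follows from the convergent high-temperature expansion. For $|\mathbf b|\ge T$ it follows from $\ln\cosh(z/2)\le z^2/8$, because the exchange changes $f_1$ by at most $J_n\ll T$.

By (24), $\varphi(\mathbf m)\ge\varphi(0)+2J|\mathbf m|^2/[7(1+\eta)]$. Since $\kappa^2<8/7$, this bound and (20) show that $\mathbf m=\mathbf m'=0$ is still the minimizer at $h=0$. Moreover $\psi\le\psi_0$, because $\psi$ is concave and even in the fields. Choosing $\mathbf m=\mathbf m'$ in (4) therefore gives $F(h)\le nf_1(J_n,h\hat z)+\psi_0$, with equality at $h=0$. Hence $4\chi\ge\chi_s$, and $\chi_s\to7/4J$. For all sufficiently small $T/J>0$ we have thus proved

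$$
J\chi\Big(T,\ \frac14-\frac{7T}{4J}\Big)>0.43,\qquad J\chi(T,\delta)<0.35\quad\text{for }0\le\delta\le0.20\text{ and }\delta=\tfrac14 . \tag{25}
$$

The largest values of $\chi$ on $0\le\delta\le1/4$ therefore occur in the window $0.20<\delta<0.25$. They exceed the undoped value by a factor of at least 1.7.

This window is close to the measured peak [1] and to the value $0.26$ of Ref. [4]. The agreement should not be overrated, since the position of the peak is governed by the period $p$, which is an input. Dopings beyond $1/p$, where holes enter the ladders, are not covered. Furthermore, (18) takes $U/t\to\infty$ before $h\to0$, and our proof gives no rate for the error in (3). At finite $U$ the jump at $\delta=0$ should be rounded, and a nonzero $\mathbf m$ at $T>0$ should be read as a large correlation length.

We conclude that, in the striped Hubbard model, the destruction of SRO by mobile holes and the resulting maximum of the susceptibility are exact strong-coupling properties. They require no saddle point, Ising projection or cluster truncation, and the RPA form (21) is exact in this limit. The main open problems are a quantitative version of (11), which would control the corrections in $t/U$, and the removal of the pinning potential.
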